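\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of an exponential improvement in Rado's covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much of the volume of a finite union of balls in $\RR^d$ can always be retained by a disjoint
sub-collection? Vitali's argument guarantees a fraction $3^{-d}$. Dall'Ara and Dumitrescu recently
raised this to $2.910^{-d}$ for large $d$. They use maximum independent sets, the isodiametric
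inequality and, when the radii differ, a reduction to congruent balls.

We give a shorter proof that needs none of these tools. It consists of one quadratic identity, one
double count and a greedy selection, and it treats arbitrary radii directly. It also gives the better
fraction
\[ \tfrac12\,\bigl(3\sqrt3/2\bigr)^{-d}=\tfrac12\,(2.598\ldots)^{-d} \]
in every dimension. Lowering the base any further would improve the Chabauty--Shannon--Wyner bound for
kissing numbers by an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The covering problem studied here goes back to T.~Rad\'o~\cite{Ra28}, and was posed for general convex
bodies by R.~Rado~\cite{R49}. We recall the definitions and the recent results; the
survey~\cite{DDsurvey} covers the history.

Write $|E|$ for the Lebesgue measure of $E$, and $B^d$ for the closed Euclidean unit ball of $\RR^d$.
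Given a symmetric convex body $K\subseteq\RR^d$, let $F(K)$ be the largest $c$ such that each finite
collection $\cC$ of homothetic copies of $K$ contains a disjoint sub-collection $\cS$ with
\[ \Bigl|\bigcup_{B\in\cS}B\Bigr|\geq c\,\Bigl|\bigcup_{B\in\cC}B\Bigr|. \]
If only translates of $K$ are allowed, the largest such $c$ is called $f(K)$. One always has
\begin{equation}\label{eq:vitali}
f(K)\geq F(K)\geq 3^{-d}.
\end{equation}
The second inequality is Vitali's: select a largest copy, discard all copies that meet it (they lie in
its threefold dilate), and repeat.

For Euclidean balls, the base $3$ was lowered only this year. Xie and Ge~\cite{XG26} first gained a
linear factor, proving $f(B^d)=\Omega(d\,3^{-d})$. Dall'Ara and Dumitrescu then obtained the following
result, which is the main theorem of~\cite{DD26}.

\begin{theorem}[Dall'Ara--Dumitrescu lower bound]\label{thm:DD}
Let $\rho_2=\sqrt{5+2\sqrt3}=2.909\ldots$. Then
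\begin{align}
f(B^d)&\geq(2^d+\rho_2^d)^{-1},\label{eq:DD_f}\\
F(B^d)&\geq(e+o(1))^{-1}(d\log d)^{-1}(2^d+\rho_2^d)^{-1}.\label{eq:DD_F}
\end{align}
\end{theorem}

Their proof of~\eqref{eq:DD_f} fixes a disjoint sub-collection of maximum cardinality and sorts the
balls into two classes, according to whether they meet one or several of its members. The first class
is handled, as in~\cite{XG26}, by an exchange argument and the isodiametric inequality, a consequence
of Brunn--Minkowski. The second is handled by an estimate for triples of balls.
Inequality~\eqref{eq:DD_F} requires in addition Dall'Ara's comparison of $F$ with $f$~\cite{D25}, which
is proved by splitting the radii into lacunary families. We replace all of these steps by a single
argument about pairs of balls, and it proves more.

\begin{theorem}[Lower bound for arbitrary radii]\label{thm:main}
Let $\sigma_0=3\sqrt3/2=2.598\ldots$. For every $d\geq1$,
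\begin{equation}\label{eq:main}
f(B^d)\geq F(B^d)\geq\tfrac12\,\sigma_0^{-d}.
\end{equation}
Moreover, $F(B^d)\geq(2^d+\rho_2^d)^{-1}$ for every $d\geq1$. In particular, Theorem~\ref{thm:DD} holds.
\end{theorem}

The algorithmic result of~\cite{DD26} is strengthened in the same way.

\begin{theorem}[Lower bound, algorithmic version]\label{thm:alg}
There is a randomized algorithm, running in time polynomial in $n$ and $d$, that takes $n$ balls in
$\RR^d$ and returns a disjoint sub-collection. With probability at least $3/4$, this sub-collection
occupies at least a fraction $\frac14\sigma_0^{-d}$ of the volume of the union.
\end{theorem}

The whole proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:general}
and~\ref{sec:euclid}, and uses no outside result beyond Fubini's theorem. The remaining sections are
complements. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:upper} compares
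$\sigma_0$ with the upper bounds that come from spherical codes.

Several ingredients have antecedents. The partition of the union into cells, and a double count that
costs a factor $2$, appear in the ``weighted lens lemma'' of Xie and Ge~\cite{XG26}, who build on
Jenssen, Joos and Perkins~\cite{JJP19}. There the count takes place among the neighbors of one ball, and
pairs are ordered by the distance of their centers from that ball. A similar count is standard in the
fractional local ratio method~\cite{BHNSS06}. Our selection rule is a weighted form of the greedy proof
of Tur\'an's theorem; compare~\cite{STY03}. Bounding the smaller of two distances through the sum of
their squares is also how $\rho_2$ is computed in~\cite{DD26}. The step that we have not found in the
literature is to attach an off-center ball to each \emph{point} of the union
(Definition~\ref{def:admissible} and Proposition~\ref{prop:euclid}). This is what allows one to count
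over the whole collection at once.

\subsection{Statement on AI usage}
The arguments and the text of this note were produced by an AI system.

\section{A general theorem}\label{sec:general}

In this section $K\subseteq\RR^d$ is a convex body symmetric about the origin, and a \emph{ball} is a
set $B(x,r)=x+rK$ with $r>0$.

\subsection{Off-center balls}
Vitali's argument encloses the neighbors of a ball in a concentric dilate. We use a dilate whose center
is pushed away from a marked point, and we ask only that it work in one of the two directions.

\begin{definition}\label{def:admissible}
Fix $\sigma>0$. For a ball $B=B(x,r)$ and a point $u\in B$, put
\[ B[u]:=B\Bigl(\frac{3x-u}{2},\,\sigma r\Bigr). \]
We call $\sigma$ \emph{admissible for $K$} if, for any two intersecting balls $B,B'$ (possibly equal)
and any $u\in B$, $v\in B'$,
\[ v\in B[u]\qquad\text{or}\qquad u\in B'[v]. \]
\end{definition}

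\subsection{A ball with a light neighborhood}
Given balls $B_1,\dots,B_n$, write $i\sim j$ if $B_i\cap B_j\neq\emptyset$. Note that $i\sim i$.

\begin{lemma}\label{lem:light}
Let $\sigma$ be admissible for $K$, and let $V_i\subseteq B_i$ $(1\leq i\leq n)$ be pairwise disjoint
measurable sets. Then some index $i$ satisfies
\begin{equation}\label{eq:light}
\sum_{j\sim i}|V_j|\leq2\sigma^d|B_i|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that some $V_i$ has positive measure. Consider two subsets of $\RR^d\times\RR^d$:
\[ E=\bigcup_{i\sim j}V_i\times V_j,\qquad
   T=\bigcup_i\bigl\{(u,v)\colon u\in V_i,\ v\in B_i[u]\bigr\}. \]
By admissibility, if $(u,v)\in E$ then $(u,v)\in T$ or $(v,u)\in T$. Hence $|E|\leq2|T|$. Both unions
are disjoint and $|B_i[u]|=\sigma^d|B_i|$, so by Fubini's theorem this inequality reads
\[ \sum_i|V_i|\sum_{j\sim i}|V_j|\ \leq\ \sum_i|V_i|\cdot2\sigma^d|B_i|. \]
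Therefore \eqref{eq:light} cannot fail for every $i$.
\end{proof}

\subsection{Greedy selection}

\begin{theorem}\label{thm:general}
If $\sigma$ is admissible for $K$, then $F(K)\geq\frac12\sigma^{-d}$.
\end{theorem}

\begin{proof}
Given balls $B_1,\dots,B_n$, partition their union into the cells
\begin{equation}\label{eq:cells}
V_i=B_i\setminus(B_1\cup\dots\cup B_{i-1}).
\end{equation}
Select a ball $B_i$ satisfying~\eqref{eq:light}, and delete every $B_j$ with $j\sim i$ together with its
cell. Apply Lemma~\ref{lem:light} again to the remaining balls and cells, and continue until none is
left. The selected balls form a disjoint collection $\cS$. Every cell is deleted at some step, and the
cells deleted when $B_i$ is selected have total volume at most $2\sigma^d|B_i|$. Thus
\[ |B_1\cup\dots\cup B_n|=\sum_j|V_j|\leq2\sigma^d\sum_{B\in\cS}|B|. \qedhere \]
\end{proof}

\section{The constant $\sigma_0$}\label{sec:euclid}

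\subsection{Computation in the Euclidean case}
From now on, balls and the norm $\norm{\cdot}$ are Euclidean. For all $a,b,w\in\RR^d$,
\begin{equation}\label{eq:identity}
\norm{a+2b+2w}^2+\norm{2a+b-2w}^2+\norm{2a-2b+w}^2=9\bigl(\norm a^2+\norm b^2+\norm w^2\bigr),
\end{equation}
because the mixed terms cancel on expanding the squares.

\begin{proposition}\label{prop:euclid}
The constant $\sigma_0=\sqrt{27}/2$ is admissible for $B^d$.
\end{proposition}

\begin{proof}
Suppose that $B=B(x,r)$ meets $B'=B(y,s)$, and let $u\in B$, $v\in B'$. Put $a=u-x$, $b=v-y$ and
$w=y-x$, so that $\norm a\leq r$, $\norm b\leq s$ and $\norm w\leq r+s$. The displacements of $v$ and
$u$ from the centers of $B[u]$ and $B'[v]$ are, respectively,
\[ p:=v-\frac{3x-u}{2}=\frac{a+2b+2w}{2},\qquad q:=u-\frac{3y-v}{2}=\frac{2a+b-2w}{2}. \]
Dropping the third square in~\eqref{eq:identity}, we get
\[ \norm p^2+\norm q^2\leq\tfrac94\bigl(r^2+s^2+(r+s)^2\bigr)\leq\tfrac{27}{4}(r^2+s^2)
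   =(\sigma_0r)^2+(\sigma_0s)^2. \]
Hence $\norm p\leq\sigma_0r$ or $\norm q\leq\sigma_0s$. That is, $v\in B[u]$ or $u\in B'[v]$.
\end{proof}

Theorem~\ref{thm:general} and Proposition~\ref{prop:euclid} together prove~\eqref{eq:main}.

\subsection{Comparison with the earlier bound}
Since $\sigma_0<\rho_2$, the rest of Theorem~\ref{thm:main} is immediate for large $d$. To obtain it for
every $d$, it suffices by~\eqref{eq:vitali} and~\eqref{eq:main} to check that
\[ \min\{3^d,\,2\sigma_0^d\}\leq2^d+2.9^d, \]
as $2.9<\rho_2$. For $d\leq4$, note that $(2/3)^d+(2.9/3)^d$ decreases with $d$, and that
$2^4+2.9^4>86>3^4$. For $d\geq5$, consider the convex function $g(t)=(2/\sigma_0)^t+(2.9/\sigma_0)^t$.
We have $g(0)=2$, and $g(5)>2$ because $2\sigma_0^5=91.125\,\sigma_0<237<2^5+2.9^5$. By convexity,
$g(d)>2$ for all $d\geq5$.

Thus $f(B^d)\geq F(B^d)\geq(2^d+\rho_2^d)^{-1}$ in every dimension. This is~\eqref{eq:DD_f}, and it is
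\eqref{eq:DD_F} without the loss of order $d\log d$. Theorems~\ref{thm:DD} and~\ref{thm:main} are
proved.\qed

\section{Algorithmic version}\label{sec:alg}

The greedy selection needs only the volumes of the cells, and estimates of these are enough. We count
arithmetic operations on real numbers and assume, as in~\cite{DD26}, that a uniform random point of a
ball can be drawn in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $U=B_1\cup\dots\cup B_n$, let $V_i$ be the cells~\eqref{eq:cells}, and set $\eps=1/(4n)$. For each
$i$, draw $N=16n^3$ independent uniform points of $B_i$, and let $\pi_i$ be the proportion that lie in
$V_i$. By Chebyshev's inequality, $\pi_i$ differs from $|V_i|/|B_i|$ by more than $\eps$ with
probability at most $1/(4N\eps^2)=1/(4n)$. So with probability at least $3/4$, the numbers
$m_i=\max\{\pi_i-\eps,0\}\,|B_i|$ satisfy
\begin{equation}\label{eq:estimates}
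|V_i|-2\eps|B_i|\leq m_i\leq|V_i|\qquad(1\leq i\leq n).
\end{equation}
The algorithm now repeats the following step while balls remain. It selects a remaining ball $B_i$ that
minimizes $|B_i|^{-1}\sum_{j\sim i}m_j$, where only remaining indices $j$ are summed, and it deletes all
$B_j$ with $j\sim i$. The output $\cS$ is disjoint, and the running time is polynomial in $n$ and $d$.

Assume~\eqref{eq:estimates}. Then each $V_j$ has a subset of measure $m_j$. Lemma~\ref{lem:light},
applied to these subsets, shows that the minimum is at most $2\sigma_0^d$ at every step. Consequently
\[ 2\sigma_0^d\sum_{B\in\cS}|B|\geq\sum_jm_j\geq|U|-2\eps n|U|=\tfrac12|U|. \qedhere \]
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $A(d,\theta)$ be the largest number of unit vectors in $\RR^d$ with pairwise angles at least
$\theta$. The following is a small variant of the construction in~\cite[Section~5]{DD26}. Placing the
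centers on a sphere, instead of throughout a ball, avoids the radial projection used there.

\begin{proposition}\label{prop:upper}
If $1<r\leq2$ and $\theta=2\arcsin(1/r)$, then $f(B^d)\leq A(d,\theta)\,(1+r)^{-d}$.
\end{proposition}

\begin{proof}
Take $B(0,1)$ together with the unit balls centered at a finite $\eps$-net of the sphere of radius $r$
about the origin. Since $r-1\leq1$, the volume of the union tends to $(1+r)^d|B^d|$ as $\eps\to0$. The
central ball meets all the others. So a disjoint sub-collection either is that ball alone, or has its
centers on the sphere at pairwise angles greater than $\theta$. In both cases it has at most
$A(d,\theta)$ members.
\end{proof}

The theorem of Kabatiansky and Levenshtein~\cite{KL78} states that, for $0<\theta<\pi/2$,
\[ \limsup_{d\to\infty}\frac{\log A(d,\theta)}{d}\leq(1+t)\log(1+t)-t\log t,
   \qquad t=\frac{1-\sin\theta}{2\sin\theta}. \]
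For $r=3/2$ we have $\sin\theta=4\sqrt5/9$, and the right side is less than $0.0212$. Since
$\log2.5-0.0212>0.895>\log2.447$, we recover the bound $f(B^d)=O(2.447^{-d})$ of~\cite{DD26}.

For $r=2$, Proposition~\ref{prop:upper} involves the kissing number $\tau_d=A(d,\pi/3)$. Combined
with~\eqref{eq:main}, it gives
\begin{equation}\label{eq:kissing}
\tau_d\geq3^df(B^d)\geq\tfrac12\,\bigl(2/\sqrt3\bigr)^d.
\end{equation}

\section{Concluding Remarks}\label{sec:concluding}

\begin{enumerate}\itemsep 3pt

\item The base $2/\sqrt3$ in~\eqref{eq:kissing} is exactly the base in the classical lower bound of
Chabauty, Shannon and Wyner for $\tau_d$. To our knowledge, that bound has been improved only by
polynomial factors; see, e.g., \cite{JJP18}. By the first inequality in~\eqref{eq:kissing}, any estimate
$f(B^d)\geq b^{-d}$ with $b<\sigma_0$ and $d$ large would improve it exponentially.

\item Dall'Ara and Dumitrescu also treat uniformly convex bodies, such as $\ell^p$-balls, and we have
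not reproved those results. Theorem~\ref{thm:general} holds for every norm, but the
identity~\eqref{eq:identity} is Euclidean. They further announce a refinement of their scheme with a
third class of centers, which we have not seen.

\item For large $d$, the bounds above give
\[ 2.599^{-d}\leq F(B^d)\leq f(B^d)\leq2.447^{-d}. \]
The true exponential rate remains unknown.

\end{enumerate}

\end{document}
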